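# Sequential tests with unknown distributions, optimal to within a constant number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, the expected sample size of optimal sequential tests between composite hypotheses in an exponential family of any dimension. At error level $e^{-L}$ it is $[L+W\sqrt{L/I}+\frac d2\log L]/I+O(1)$. Here $I$ is the divergence to the null, $W$ is a Gaussian width, and $d$ is the dimension of the set of alternatives that share a nearest null law. For universal outlier testing we show that the logarithmic term vanishes. One test is optimal to within $O(1)$ samples for every pair of distributions, whether or not the number of outliers is known. Under a universal bound on the expected sample size, we find the optimal error probability for one outlier up to a constant factor, and the exact second-order region for several outliers. We also find the optimal false-reject exponent when outliers may be absent.

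## 1. Introduction

In outlier hypothesis testing [2, 3] we observe $M$ independent i.i.d. streams. A minority $B$ of them have an unknown law $\mu$, and the others have an unknown law $\pi$. We take one sample from each stream per step, stop at a time $\tau$, and name $B$. Following Hsu, Li and Wang [4], Diao and Zhou [1] impose one of two constraints for all $(B,\mu,\pi)$:

- **(EP)** The error probability is at most $e^{-L}$. The aim is to minimize $\mathbb E\tau$.
- **(EST)** $\mathbb E\tau\le n$. The aim is to minimize the error probability $\psi$.

For one outlier on a finite alphabet they prove that the optima satisfy $\mathbb E\tau\sim L/I$ and $-\log\psi\sim nE$, where

$$I=D(\mu\|\bar\pi)+(M-2)D(\pi\|\bar\pi),\qquad \bar\pi=\frac{\mu+(M-2)\pi}{M-1},$$

$$E=D(\tilde\pi\|\mu)+(M-2)D(\tilde\pi\|\pi),\qquad \tilde\pi\propto(\mu\pi^{M-2})^{1/(M-1)}.$$

They also find the EST exponent for any known number of outliers. Their first two open problems are to prove converses when this number is unknown, and to go beyond exponents.

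We address both. Let $\kappa_m$ be the expected maximum of $m$ independent standard normal variables. For one outlier our results give the optima

$$\mathbb E\tau=\frac LI+\kappa_{M-1}\frac{\sqrt{V_1L}}{I^{3/2}}+O(1),\qquad V_1=\operatorname{Var}_\pi\log\frac{\pi}{\bar\pi},\tag{1}$$

$$-\log\psi=nE-\kappa_{M-1}\sqrt{V_2n}+O(1),\qquad V_2=\operatorname{Var}_{\tilde\pi}\log\frac\pi\mu.\tag{2}$$

Each is attained by one test for all $\mu\ne\pi$ at once, with no indifference zone. The method applies to general composite hypotheses (Theorem 1).

### Previous results

*First order.* Li and Wang [5] find EST exponents for two composite hypotheses on finite alphabets. Later work on outliers [7, 8] gives achievable exponents for cheaper tests. Under EP, the first-order rate is now known for arbitrary composite nulls; see Degenne and Serré [9] and the work of Ram and Ramdas discussed there.

*Higher order, known laws.* For finitely many simple hypotheses, Dragalin, Tartakovsky and Veeravalli [15] found the square-root term caused by ties; see also Liu and Song [16]. Li and Tan [17] treat EST for two known laws.

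*Higher order, unknown laws.* Lorden [10] showed that likelihood ratio tests of separated hypotheses are optimal to within $O(\log L)$ samples. The term $\frac12\log L$ is classical for a simple null in a one-parameter family [11]. Sharper results are known for Bayes risks, where errors are averaged; see the survey [12]. Powers of $L$ depending on dimensions appear in the error approximations of Chan and Lai [13] for particular tests. Related logarithmic terms appear in the e-power calculations of Hao and Grünwald [14]. Pan, Li and Tan [18] obtain second-order exponents for a simple against a composite hypothesis, under a different constraint.

To my knowledge, matching bounds to $O(1)$ were not known for general multiparameter hypotheses with worst-case error control. Nor was any term beyond the first known for sequential outlier testing or classification under EP or EST.

### Method

We use mixture martingales [19], with a separate martingale for each null law, as in [20]. The new ingredient is the choice of prior. The martingale that must reject a null law $\eta$ puts its prior mass near those alternatives for which $\eta$ is the hardest law to reject. It therefore pays only for the dimension of that set. In outlier testing that set is a single point.

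## 2. Results

Observations $Y_1,Y_2,\ldots\in\mathbb R^k$ are i.i.d. with density $f_\theta(y)=e^{\theta\cdot y-A(\theta)}$ with respect to a fixed measure. The natural parameter space $\Theta$ is open and $\nabla^2A$ is positive definite. This includes all strictly positive laws on a finite alphabet, and the Gaussian, Poisson and gamma families.

Write $D(\theta,\eta)=D(P_\theta\|P_\eta)$, and let $Z_\theta\sim N(0,\nabla^2A(\theta))$. Stopping times may be randomized and may be infinite. Logarithms are natural.

### 2.1 General composite hypotheses

Let the null $\mathcal P\subset\Theta$ be relatively closed. Let the alternative $\mathcal Q$ be a $p$-dimensional $C^1$ submanifold of $\Theta\setminus\mathcal P$. Neither need be compact, and they need not be separated. A stopping time has *level* $e^{-L}$ if $P_\eta(\tau<\infty)\le e^{-L}$ for all $\eta\in\mathcal P$.

Put $I(\theta)=\inf_{\eta\in\mathcal P}D(\theta,\eta)$, and call the minimizers the *rivals* of $\theta$. A point of $\mathcal Q$ is *regular* if the following hold on a neighbourhood of it in $\mathcal Q$, for some $c>0$.

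- **(R1)** The rivals are $m$ distinct points $\eta_1(\theta),\dots,\eta_m(\theta)$. Each $\eta_j$ is a $C^1$ map of constant rank $p-d_j$.
- **(R2)** $D(\theta,\eta)\ge I(\theta)+c\min\{1,\min_j|\eta-\eta_j(\theta)|^2\}$ for all $\eta\in\mathcal P$.

At a regular point, let $j^*$ maximize $\eta_j\cdot Z_\theta$, and define

$$W=\mathbb E\max_j\eta_j\cdot Z_\theta,\qquad d=\mathbb E\,d_{j^*},\qquad N_L(\theta)=\frac{L+W\sqrt{L/I}+\frac d2\log L}{I}.$$

**Theorem 1.** The following hold as $L\to\infty$.

(a) There are stopping times $\tau_L$ of level $e^{-L}$ with $\mathbb E_\theta\tau_L\le N_L(\theta)+O(1)$ at every regular $\theta$, locally uniformly.

(b) Every regular point has a neighbourhood $\mathcal V\subset\mathcal Q$ such that, uniformly over all $\tau$ of level $e^{-L}$,

$$\int_{\mathcal V}\big(N_L(\theta)-\mathbb E_\theta\tau\big)^+\,d\theta=O(1).$$

(c) At each regular $\theta$, the infimum of $\mathbb E_\theta\tau$ over all $\tau$ of level $e^{-L}$ is $N_L(\theta)-\frac{d}{2I}\log L+O(1)$.

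Thus not knowing the alternative costs $\frac d{2I}\log L+O(1)$ samples. Part (c) shows that some averaging in (b) is necessary when $d>0$. When $d=0$, the test in (a) is optimal pointwise.

For example, let $\mathcal Q=\Theta\setminus\mathcal P$. A simple null has $d=k$. Independence in an $r\times s$ table has $d=(r-1)(s-1)$, because the rival is the product of the marginals.

**Regularity is generic.** Take a finite alphabet, any nonempty semialgebraic null, and $\mathcal Q=\Theta\setminus\mathcal P$. Then almost every point of $\mathcal Q$ is regular. Indeed, the convex function $\chi(x)=\sup_{\eta\in\mathcal P}(\eta\cdot x-A(\eta))$ is definable in the o-minimal structure $\mathbb R_{\exp}$. Off a closed null set it is therefore $C^2$, with Hessian of locally constant rank [23]. At such a point $x=\nabla A(\theta)$, the only rival is $\eta_1=\nabla\chi(x)$, which gives (R1). For small $z$, the inequality $\eta\cdot(x+z)-A(\eta)\le\chi(x+z)$ yields $D(\theta,\eta)-I(\theta)\ge(\eta-\eta_1)\cdot z-C|z|^2$. Optimizing over $z$ gives (R2).

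**Several answers.** Theorem 1 also covers tests with finitely many answers. For the upper bound, run one stopping time per answer, whose null consists of the laws for which that answer is wrong. For the lower bound, given a test $\tau$, let $\tau'=\tau$ if the test gives the answer that is correct for $\theta$, and let $\tau'=\infty$ otherwise. Then for every $n$,

$$\mathbb E_\theta\tau\ge\mathbb E_\theta(\tau'\wedge2n)-2nP_\theta(\text{wrong answer}).\tag{3}$$

Our lower bounds are proved for such truncated times.

### 2.2 Outlier testing

Let each stream have a law in a fixed exponential family as above. The $M$-tuple of streams is again such a family, and $\theta,\eta$ now denote its parameters.

Let $\mathcal S$ be a nonempty family of nonempty subsets of $[M]$ of size less than $M/2$, each disjoint from some other member. This includes "exactly $T$ outliers" and "between $1$ and $T$ outliers". The case $M=3$, $\mathcal S=\{\{1\},\{2\}\}$ is binary classification with equal sampling rates.

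Let $H_B$ be the set of parameters that are constant on $B$ and on its complement. Let $H_0$ be the subset where $\mu=\pi$. Put $H_B^\circ=H_B\setminus H_0$ and $H^\circ=\bigcup_BH_B^\circ$. Note that $H_B\cap H_{B'}=H_0$ for $B\ne B'$.

For $\theta\in H_B^\circ$, define $I(\theta)$, the rivals and $W(\theta)$ using the null $\bigcup_{B'\ne B}H_{B'}$. There are finitely many rivals, given explicitly in Section 5.

**Theorem 2 (EP).** For each $L$ there is a test that names a wrong set with probability at most $e^{-L}$ under every law in $H^\circ\cup H_0$, and satisfies

$$\mathbb E_\theta\tau\le\frac{L}{I(\theta)}+\frac{W(\theta)\sqrt L}{I(\theta)^{3/2}}+O(1)\qquad\text{for every }\theta\in H^\circ.$$

Every test with this error guarantee on $H^\circ$ satisfies the reverse inequality at every $\theta\in H^\circ$.

Under $H_0$ every set is wrong, so the test raises no alarm with probability at least $1-e^{-L}$.

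For the remaining results the alphabet $\mathcal X$ is finite. Let $\bar H_B$ be the closure of $H_B$ among $M$-tuples of probability vectors, and let $\bar H=\bigcup_B\bar H_B$. Write $\psi_n(\eta)$ for the error probability of the $n$th test at $\eta\in H^\circ$. Call a sequence of tests *universal* if $\mathbb E\tau_n\le n$ for all $n$ and all laws in $\bar H$, and $\psi_n(\eta)=O(1/n)$ for each $\eta\in H^\circ$.

For $\eta\in H_B^\circ$ and $\theta\in H_{B'}^\circ$, put

$$E(\eta)=\min_{B''\ne B}\ \min_{\zeta\in H_{B''}}D(\zeta,\eta),\qquad \mathcal T(\theta)=\{\eta\in H^\circ\setminus H_{B'}:D(\theta,\eta)=E(\eta)\}.$$

The set $\mathcal T(\theta)$ is finite, as shown in Section 6.

**Theorem 3 (EST).**

(a) Let $\mathcal S$ consist of $m+1$ singletons. There is a universal sequence such that, for all strictly positive $\mu\ne\pi$,

$$-\log\max_B\psi_n(B,\mu,\pi)\ge nE-\kappa_m\sqrt{V_2n}-O(1).$$

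Every universal sequence satisfies the reverse inequality, up to $O(1)$, for every such pair.

(b) Let $\mathcal S$ be arbitrary and let $r:H^\circ\to\mathbb R$ be continuous. There is a universal sequence with

$$-\log\psi_n(\eta)\ge nE(\eta)-r(\eta)\sqrt n-o(\sqrt n)\qquad\text{for all }\eta\in H^\circ$$

if and only if

$$\mathbb E\max_{\eta\in\mathcal T(\theta)}\frac{(\eta-\theta)\cdot Z_\theta-r(\eta)}{E(\eta)}\le0\qquad\text{whenever }\mathcal T(\theta)\ne\emptyset.\tag{4}$$

Finally, allow the answer "no outlier". We use the Neyman–Pearson criterion of [6], as proposed in [1]. For a tuple $Q$ of probability vectors, put $\Delta_B(Q)=\min_{P\in\bar H_B}D(Q,P)$, where divergences are summed over streams. This is the score function of [1]. Let $I(Q)$ be the second smallest of the numbers $\Delta_B(Q)$. On $H^\circ$ this agrees with the earlier definition.

**Theorem 4.** Fix $\lambda>0$. Consider tests that, under every law in $\bar H$, have $\mathbb E\tau\le n$ and name a wrong set with probability at most $e^{-n\lambda}$. The largest possible exponent of $P_\eta(\text{“no outlier”})$ at $\eta\in H^\circ$ is

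$$F_\lambda(\eta)=\min\{D(Q,\eta):Q\in\bar H,\ I(Q)\le\lambda\}.$$

One sequence of tests attains it for all $\eta$.

The tests in [1] avoid a trade-off between $\lambda$ and the false-reject exponent, but at outlier laws their sample-size guarantee requires $I>\lambda$. Theorem 4 shows that the trade-off remains when the guarantee must hold everywhere. It is a multi-hypothesis analogue of [5].

**Scope.** The $O(1)$ terms depend on the true laws and are not claimed to be uniform as $\mu\to\pi$. For several outliers under EST, the precision is $o(\sqrt n)$. We do not address computational cost or nonparametric continuous models.

## 3. Three tools

Fix a compact convex set $\mathcal C\subset\Theta$ and a number $K\ge2$. A *configuration* consists of:

- an integer $n$;
- points $\theta,\eta_1,\dots,\eta_m\in\mathcal C$ at mutual distances at least $1/K$, with $m\ge1$;
- numbers $b_j$ with $|b_j-nD_j|\le K\sqrt n$, where $D_j=D(\theta,\eta_j)$.

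In this section, positive constants $c,C$ depend only on $\mathcal C$, $K$ and the family, and $n$ exceeds such a constant. Probabilities are under $\theta$ unless marked otherwise.

Convexity and positive definiteness of $\nabla^2A$ give

$$D(\theta,\eta)\ge c\min\{|\theta-\eta|,|\theta-\eta|^2\}\qquad(\eta\in\Theta).\tag{5}$$

Let $\xi_t=Y_t-\nabla A(\theta)$ and $S_t=\xi_1+\dots+\xi_t$. Then $\mathbb Ee^{c|\xi_1|}\le C$. The log-likelihood ratio of $\theta$ against $\eta$ is $\Lambda_t(\eta)=tD(\theta,\eta)+(\theta-\eta)\cdot S_t$. For an event $\mathcal E$ determined at time $\tau$, change of measure gives

$$P_\theta(\mathcal E,\ \tau<\infty,\ \Lambda_\tau(\eta)\le x)\le e^xP_\eta(\mathcal E,\ \tau<\infty).\tag{6}$$

Define

$$g_j(x)=\frac{b_j+(\eta_j-\theta)\cdot x}{D_j},\qquad G=\max_jg_j,\qquad N=\mathbb E\,G(\sqrt nZ_\theta),$$

$$O_t=t-G(S_t)=\min_j\frac{\Lambda_t(\eta_j)-b_j}{D_j},\qquad\nu=\inf\{t:O_t\ge0\}.$$

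Put $R=1+n^{-1/2}\max_{t\le2n}|S_t|$. Doob's inequality and the fourth moment give $\mathbb ER^2\le C$ and $P(|S_t|\ge x)\le Ct^2/x^4$. From the definitions,

$$|G(S_t)-n|\le C\sqrt nR\quad(t\le2n),\qquad|\nu\wedge2n-n|\le C\sqrt nR.\tag{7}$$

### 3.1 A Wald identity for maxima

**Lemma 5.** Let $\sigma\le2n$ be a stopping time, and let $\varepsilon=P(|\sigma-n|>K'\sqrt nR)$. Then

$$|\mathbb EG(S_\sigma)-N|\le C(1+n\varepsilon),$$

where $C$ may also depend on $K'$.

*Proof.* Put $h(x)=\mathbb EG(x+\xi_1)-G(x)$. This is nonnegative by convexity. If $G(x)=g_j(x)$, then

$$G(x+\xi)\le g_j(x+\xi)+\sum_{i\ne j}\big(C|\xi|-|g_i(x)-g_j(x)|\big)^+.$$

Hence $h(x)\le C\sum_{i<j}e^{-c|g_i(x)-g_j(x)|}$.

The map $\eta\mapsto(\eta-\theta)/D(\theta,\eta)$ is injective, because $D(\theta,\cdot)$ is strictly convex along rays from $\theta$. By compactness, the gradients of the $g_j$ are at mutual distances at least $c$. Let $\Sigma$ be a sum of $\lfloor n/4\rfloor$ increments. By the Berry–Esseen theorem, $(g_i-g_j)(x+\Sigma)$ lies in any given unit interval with probability at most $C/\sqrt n$. Therefore

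$$\sup_x\mathbb Eh(x+\Sigma)\le C/\sqrt n.\tag{8}$$

The process $G(S_t)-\sum_{s<t}h(S_s)$ is a martingale. The indicators of $t<\sigma$ and $t<n$ differ only if $|t-n|\le|\sigma-n|$. So

$$|\mathbb EG(S_\sigma)-\mathbb EG(S_n)|\le Cn\varepsilon+\sum_{t<2n}\mathbb E\big[h(S_t);\ K'\sqrt nR\ge|t-n|\big].$$

The terms with $t<n/2$ sum to at most $CnP(R\ge\sqrt n/(2K'))\le C$.

For $t\ge n/2$, cut $\{1,\dots,2n\}$ into three consecutive blocks, the first two of length $\lfloor n/4\rfloor$. Define $R_1,R_2,R_3$ like $R$, using partial sums within each block. Then $R\le R_1+R_2+R_3$.

For each $a$, one of the first two blocks is not used by $R_a$. Condition on all increments outside that block and apply (8). This gives

$$\mathbb E[h(S_t);R_a\ge x/3]\le Cn^{-1/2}\min\{1,x^{-2}\}.$$

The remaining terms thus sum to at most $Cn^{-1/2}\sum_t\min\{1,n/(t-n)^2\}\le C$.

Finally, Bonis [22, Theorem 1] proves the following for centred i.i.d. vectors with identity covariance. The Wasserstein-2 distance from the normalized sum to the standard Gaussian is at most $C/\sqrt n$, where $C$ depends only on the dimension and the fourth moment. Since $G$ is $C$-Lipschitz, a linear change of variables gives $|\mathbb EG(S_n)-N|\le C$. ∎

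### 3.2 The lower bound

**Proposition 6.** For any stopping time $\tau$, put $U=\max_j(b_j-\Lambda_\tau(\eta_j))^+$ on $\{\tau<\infty\}$, and $U=0$ otherwise. Then

$$\mathbb E(\tau\wedge2n)\ge N-C(1+\mathbb EU^2).$$

In particular, if $P_{\eta_j}(\tau<\infty)\le e^{-b_j}$ for all $j$, then $\mathbb E(\tau\wedge2n)\ge N-C$.

*Proof.* Let $\sigma=\tau\wedge\nu\wedge2n$. There are three cases.

- If $\sigma=\tau$, then $O_\sigma\ge-CU$.
- If $\sigma=\nu$, then $O_\sigma\ge0$.
- If $\sigma=2n$, then $O_\sigma\ge n-C\sqrt nR\ge-CR^2$.

By (7), we have $|\sigma-n|\le C\sqrt nR$ whenever $U\le\sqrt n$. So Lemma 5 applies with $n\varepsilon\le\mathbb EU^2$. Taking expectations in $\sigma=G(S_\sigma)+O_\sigma$ proves the first claim. Under the additional hypothesis, (6) gives $P(U\ge y)\le me^{-y}$, which proves the second. ∎

### 3.3 The test

The test has a scale $\ell$. For each $\eta$ in a null set $\mathcal P$, it has a threshold $b(\eta)$ and a finite set of centres $\Gamma(\eta)\subset\mathbb R^k$. Let $w$ be the probability density on $\mathbb R^k$ proportional to $e^{-\sqrt\ell|z|}$. Put

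$$q_\gamma(Y^t)=\int_{\zeta\in\Theta,\ |\zeta|\le\ell}f_\zeta(Y^t)\,w(\zeta-\gamma)\,d\zeta,$$

$$\Phi_t(\eta)=\max_{\gamma\in\Gamma(\eta)\cup\{0\}}\log\frac{q_\gamma(Y^t)}{f_\eta(Y^t)}-b(\eta),$$

$$\tau=\inf\{t:\Phi_t(\eta)\ge0\text{ for all }\eta\in\mathcal P\}.\tag{9}$$

Each $\Phi_t(\eta)$ is continuous in the data, so the stopping sets are closed. Under $\eta$, each ratio $q_\gamma/f_\eta$ is a nonnegative martingale with mean at most one. Ville's maximal inequality gives, for every $\eta\in\mathcal P$,

$$P_\eta(\tau<\infty)\le(1+|\Gamma(\eta)|)\,e^{-b(\eta)}.\tag{10}$$

**Proposition 7.** Fix a configuration with $1/K\le\ell/n\le K$. Suppose every $\eta\in\mathcal P$ has $D(\theta,\eta)\ge1/K$ and is of at least one of the following two kinds.

- *Far:* $b(\eta)\le(1-1/K)\,nD(\theta,\eta)$.
- *Near:* $\eta\in\mathcal C$, and for some $j$, with $\rho=|\eta-\eta_j|$,

$$nD(\theta,\eta)-b(\eta)\ge nD_j-b_j+\frac{n\rho^2}K-K\sqrt n\rho,\qquad\operatorname{dist}(\theta,\Gamma(\eta))\le K(\rho+n^{-1/2}).$$

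Then the stopping time (9) satisfies $\mathbb E\tau\le N+C$.

*Proof.* **Step 1: the mixture.** Restrict the integral defining $q_\gamma$ to the ball of radius $\ell^{-1/2}$ about $\theta$. On this ball, $w(\zeta-\gamma)\ge c\ell^{k/2}e^{-\sqrt\ell|\theta-\gamma|}$. Apply Jensen's inequality for the uniform law on the ball. The linear term $(\zeta-\theta)\cdot S_t$ averages to zero, and $D(\theta,\zeta)\le C/\ell$. So for all data,

$$\log\frac{q_\gamma(Y^t)}{f_\theta(Y^t)}\ge-\sqrt\ell\,|\theta-\gamma|-C(1+t/n).\tag{11}$$

**Step 2: a crude bound.** By (5), $1+|\theta-\eta|\le CD(\theta,\eta)$ on $\mathcal P$. Using the centre $0$ in (11), every far $\eta$ satisfies

$$\Phi_t(\eta)\ge D(\theta,\eta)\big[t-n+n/K-C(|S_t|+\sqrt n+t/n)\big].\tag{12}$$

A near $\eta$ has $b(\eta)\le nD(\theta,\eta)+C\sqrt n$, so it satisfies (12) without the term $n/K$. Hence $\tau\le t$ whenever $t-n\ge C(\sqrt n+|S_t|)$. It follows that

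$$\tau\wedge2n\le n+C\sqrt nR,\qquad\mathbb E(\tau-2n)^+\le\sum_{t\ge2n}P(|S_t|\ge ct)\le C.$$

Put $\sigma=(\tau\vee\nu)\wedge2n$. Then $\sigma\ge1$, and $|\sigma-n|\le C\sqrt nR$ by (7). Lemma 5 gives

$$\mathbb E\tau\le\mathbb E\sigma+C\le N+C+\mathbb EO_\sigma.$$

It remains to show that $\mathbb EO_\sigma\le C$.

**Step 3: the step before stopping.** The function $D(\theta,\cdot)$ is Lipschitz on $\mathcal C$. For near $\eta$ and $t\le2n$, the hypotheses and (11) therefore give

$$\Phi_t(\eta)\ge\Lambda_t(\eta_j)-b_j+\frac{n\rho^2}K-C\rho\big(\sqrt n+|t-n|+|S_t|\big)-C.$$

Minimizing over $\rho$, we obtain

$$\Phi_t(\eta)\ge D_jO_t-C\big(R^2+(t-n)^2/n\big).\tag{13}$$

We claim that $O_{\sigma-1}\le CR^2$. Choose $c_0$ so small that, when $R\le c_0\sqrt n$, the right side of (12) is positive at $t=\sigma-1$.

If $R>c_0\sqrt n$, the claim follows from $O_{\sigma-1}\le C\sqrt nR$. If $\nu>\sigma-1$, then $O_{\sigma-1}<0$. In the remaining case $\tau>\sigma-1$, so some $\eta$ has $\Phi_{\sigma-1}(\eta)<0$. This $\eta$ cannot be far, and (13) proves the claim.

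**Step 4: the overshoot.** Let $J_t=1+C|\xi_t|$, so that $|O_t-O_{t-1}|\le J_t$. If $|O_{\sigma-1}|>J_\sigma$, then $O_\sigma\le2O_{\sigma-1}^+$. Otherwise $O_\sigma\le2J_\sigma$. Hence

$$O_\sigma\le CR^2+2\sum_{t\ge1}J_t\mathbf 1\{|O_{t-1}|\le J_t\}.$$

The process $O_t$ is the minimum of $m$ random walks with drift one. Apply the strong Markov property at a walk's first visit to $[-x,x]$. Its expected number of visits is then at most

$$\sum_{t\ge0}P(t-C|S_t|\le2x)\le C(1+x).$$

Thus $\sum_tP(|O_t|\le x)\le C(1+x)$. The $J_t$ are identically distributed, and $J_t$ is independent of $O_{t-1}$. Therefore $\mathbb EO_\sigma\le C+C\,\mathbb E[J_1(1+J_1)]\le C$. ∎

## 4. Proof of Theorem 1

Near a regular point $\theta_0$, use the configuration formed by the rivals, with

$$n=\lceil L/I(\theta)\rceil,\qquad b_j=L+\tfrac12d_j\log L+a,$$

where $a$ is a constant. Then $N=I^{-1}\mathbb E\max_j(b_j+\sqrt n\,\eta_j\cdot Z_\theta)$.

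The differences $(\eta_i-\eta_j)\cdot Z_\theta$ have bounded densities. So the maximizing index differs from $j^*$ with probability $O(\log L/\sqrt L)$. On that event, using $j^*$ loses $O(\log L)$. Hence $N=N_L(\theta)+O(1)$, locally uniformly.

By the constant rank theorem, for each $j$ there is a compact neighbourhood $\mathcal V_j$ of $\theta_0$ in $\mathcal Q$ with the following property. It has bi-Lipschitz coordinates $(u,v)$, ranging over a cube in $\mathbb R^{p-d_j}\times\mathbb R^{d_j}$, in which $\eta_j$ is a bi-Lipschitz function of $u$ alone.

Shrink the cubes and choose $\delta\le1$ so that the images $\eta_j(\mathcal V_j)$ are $3\delta$ apart and their closed $\delta$-neighbourhoods lie in $\Theta$. Let $\mathcal V=\bigcap_j\mathcal V_j$.

**Part (a).** Take $\ell=L$. If $\eta\in\mathcal P$ is within $\delta$ of $\eta_j(\mathcal V_j)$, choose $u(\eta)$ to minimize $|\eta_j(u)-\eta|$. Let $\Gamma(\eta)$ be an $L^{-1/2}$-net of the fibre $\{u=u(\eta)\}$ with at most $CL^{d_j/2}$ points, and set $b(\eta)=b_j$. For all other $\eta$, set $\Gamma(\eta)=\emptyset$ and $b(\eta)=L+a$. By (10), the level is at most $Ce^{-a}e^{-L}$.

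Let $\theta\in\mathcal V$, and suppose $\rho=|\eta-\eta_j(\theta)|\le\delta$. Then $|\eta_j(u(\eta))-\eta_j(\theta)|\le2\rho$, so $\operatorname{dist}(\theta,\Gamma(\eta))\le C(\rho+L^{-1/2})$. Together with (R2), this shows that $\eta$ is near.

Every other $\eta$ has $D(\theta,\eta)\ge I+c\delta^2$ and $b(\eta)\le nI+O(\log L)$, so it is far. Proposition 7 gives the required bound on $\mathcal V$.

Cover the regular points by the interiors of countably many such sets $\mathcal V$. For the $i$th set, choose $a$ so that the level is at most $2^{-i}e^{-L}$. The minimum of the resulting stopping times proves (a).

**Part (b).** Take $a=0$, and let $U_j$ be the $j$th term in the definition of $U$. By Proposition 6, it suffices to prove $\int_{\mathcal V_j}\mathbb E_\theta U_j^2\,d\theta\le C$. We use a volume argument in the style of Rissanen [21], applied along the fibres.

Let $n_0=\lfloor L/(2\max_{\mathcal V_j}I)\rfloor$. By (6) and Kolmogorov's inequality,

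$$P_\theta(\tau<n_0)\le e^{-L/4}+P_\theta\Big(\max_{t\le n_0}\Lambda_t(\eta_j)>\tfrac34L\Big)\le C/L.$$

Also $P_\theta(U_j\ge y)\le L^{d_j/2}e^{-y}$ by (6). Multiplying the smaller of these two bounds by $2y$ and integrating gives $\mathbb E_\theta[U_j^2;\tau<n_0]\le C$.

Let $\bar Y$ be the mean of the first $n_0$ observations. For $y\ge1$, put

$$\mathcal E_{\theta,y}=\{|\bar Y-\nabla A(\theta)|\le y/\sqrt L\}.$$

Its complement has $P_\theta$-probability at most $Cy^{-4}$. Apply (6) to $\mathcal E_{\theta,y}\cap\{\tau\ge n_0\}$. For $\theta=(u,v)$ this gives

$$P_\theta(U_j\ge y,\ \tau\ge n_0)\le Cy^{-4}+e^{b_j-y}P_{\eta_j(u)}(\tau<\infty,\ \mathcal E_{\theta,y}).$$

The measure on the right does not depend on $v$. For fixed data and fixed $u$, the values of $v$ for which $\mathcal E_{\theta,y}$ holds have volume at most $C(y/\sqrt L)^{d_j}$. This is because $\nabla A$ is bi-Lipschitz on compact sets. Fubini's theorem and the level constraint now give

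$$\int_{\mathcal V_j}P_\theta(U_j\ge y,\ \tau\ge n_0)\,d\theta\le Cy^{-4}+Cy^{d_j}e^{-y}.$$

Multiplying by $2y$ and integrating over $y\ge1$ proves (b).

**Part (c).** For the lower bound, apply Proposition 6 with $b_j=L$. For the upper bound, apply Proposition 7 with $\Gamma\equiv\{\theta\}$ and $b\equiv b_j=L+\log2$. ∎

## 5. Proof of Theorem 2

We use two averaging maps onto $H_{B'}$. The map $\Pi_{B'}$ replaces the *mean* parameters of the streams by their averages over $B'$ and over its complement. The map $\Pi_{B'}^*$ does the same with the *natural* parameters. Expanding $D(\theta,\eta)=A(\eta)-A(\theta)-\nabla A(\theta)\cdot(\eta-\theta)$ gives the standard identities

$$D(\theta,\eta)=D(\theta,\Pi_{B'}\theta)+D(\Pi_{B'}\theta,\eta)\qquad(\eta\in H_{B'}),\tag{14}$$

$$D(\theta,\eta)=D(\theta,\Pi^*_{B'}\eta)+D(\Pi^*_{B'}\eta,\eta)\qquad(\theta\in H_{B'}).\tag{15}$$

In the corresponding coordinates, each map sends the pair $(\mu,\pi)$ describing a point of $H_B$ to two convex combinations of $\mu$ and $\pi$. Their weights on $\mu$ are

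$$\frac{|B\cap B'|}{|B'|}\qquad\text{and}\qquad\frac{|B\setminus B'|}{M-|B'|}.$$

If the weights are equal, the image lies in $H_0$. If they differ, the map is the restriction of a linear isomorphism, and it sends $H_B^\circ$ into $H_{B'}^\circ$.

Fix $\theta\in H_B^\circ$. By (14), its rivals are the points $\Pi_{B'}\theta$, $B'\ne B$, that minimize $D(\theta,\Pi_{B'}\theta)$.

*No rival lies in $H_0$.* Take $B''\in\mathcal S$ disjoint from $B$. The two weights then differ, so $\Pi_{B''}\theta\notin H_0$. Since $H_0\subset H_{B''}$, (14) shows that $\Pi_{B''}\theta$ is strictly closer to $\theta$ than every point of $H_0$. The same argument with (15) shows that no minimizer in the definition of $E(\eta)$ lies in $H_0$.

**Upper bound.** For each $B$, run the test (9) with

$$\mathcal P=\bigcup_{B'\ne B}H_{B'},\qquad\ell=L,\qquad b\equiv L+\log(2|\mathcal S|).$$

For $\eta\in H_{B'}^\circ$, let $\Gamma(\eta)=\{\zeta\in H_B:\Pi_{B'}\zeta=\eta\}$. This set has at most one element. Put $\Gamma=\emptyset$ on $H_0$. Stop when the first of these tests stops, and name its set. By (10), the error probability is at most $e^{-L}$. On a finite alphabet, this bound extends to laws with zeros, by continuity at each finite horizon.

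Let $\eta_j=\Pi_{B_j}\theta$ be a rival of $\theta\in H_B^\circ$. It lies in $H_{B_j}^\circ$, so a small neighbourhood of it meets $\mathcal P$ only in $H_{B_j}^\circ$. There $\Gamma$ is the smooth local inverse of $\Pi_{B_j}$, with $\Gamma(\eta_j)=\{\theta\}$. Also $D(\theta,\eta)\ge I+c|\eta-\eta_j|^2$ there, by (14) and (5). With $n=\lceil L/I\rceil$ and $b_j=b$, these points are near.

Outside these neighbourhoods, (14) and (5) give $D(\theta,\eta)\ge I+c$, so all other points are far. Proposition 7 proves the upper bound.

**Lower bound.** Apply Proposition 6 with $b_j=L$ to the time $\tau'$ in (3). The last term of (3) is at most $2ne^{-L}=o(1)$. ∎

To obtain (1), let stream $i$ be the outlier and write $X_l$ for a sample of stream $l$. The rival indexed by $j\ne i$ gives stream $j$ the law $\pi$ and all other streams the law $\bar\pi$. The one-step log-likelihood ratio is a term common to all $j$, minus $\log(\pi/\bar\pi)(X_j)$. The latter variables are i.i.d., so $W=\kappa_{M-1}\sqrt{V_1}$.

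## 6. Proof of Theorem 3

On a finite alphabet, $\Theta$ is a whole Euclidean space and each $H_B$ is a linear subspace. For $\theta\in H_{B'}^\circ$ and $\eta\in H^\circ\setminus H_{B'}$, (15) gives

$$D(\theta,\eta)-E(\eta)\ge D(\theta,\Pi_{B'}^*\eta).\tag{16}$$

Thus $\eta\in\mathcal T(\theta)$ forces $\Pi^*_{B'}\eta=\theta$. If such an $\eta$ lies in $H_B$, then $\Pi^*_{B'}:H_B\to H_{B'}$ is an isomorphism, because $\theta\notin H_0$. So $\mathcal T(\theta)$ has at most one point in each $H_B$.

In case (a), symmetry makes (16) an equality. For $\theta\in H_{\{i\}}^\circ$, the set $\mathcal T(\theta)$ then consists of the $m$ preimages $\eta_j\in H_{\{j\}}^\circ$, $j\ne i$. They share the same pair $(\mu,\pi)$. Under $\theta$, stream $i$ has law $\pi$ and the others have law $\tilde\pi$.

The one-step log-likelihood ratio of $\theta$ against $\eta_j$ is a common term plus $\log(\pi/\mu)(X_j)$. Hence

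$$\mathbb E\max_j(\eta_j-\theta)\cdot Z_\theta=\kappa_m\sqrt{V_2}=:r_0(\eta_j).\tag{17}$$

The function $r_0$ is smooth and nonnegative on $H^\circ$.

### Converses

Fix $\theta$ with $\mathcal T(\theta)=\{\eta_j\}$ nonempty. Suppose a universal sequence has $\psi_n(\eta_j)\le e^{-b_j}$ for all $j$, where $b_j=nE(\eta_j)+O(\sqrt n)$. Since $\psi_n(\theta)=O(1/n)$, Proposition 6 and (3) give $N\le n+C$.

For (b), take $b_j=nE(\eta_j)-\sqrt n(r(\eta_j)+\varepsilon)$. Divide $N-n\le C$ by $\sqrt n$, and let $n\to\infty$ and then $\varepsilon\to0$. This gives (4).

For (a), choose $\theta$ corresponding to the given pair $(\mu,\pi)$. Suppose $-\log\max_B\psi_n=nE-r_0\sqrt n+y$ with $y\ge0$. Take $b_j=nE-r_0\sqrt n+(y\wedge\sqrt n)$. By (17), $N=n+(y\wedge\sqrt n)/E$. Hence $y=O(1)$.

### Achievability on compact sets

For each answer $B'$, run (9) with $\ell=n$ and $\Gamma(\eta)=\{\Pi^*_{B'}\eta\}$. Stop at the first of these times. We first arrange that $\mathbb E_\theta\tau\le n$ on any given compact set $\mathcal K\subset H^\circ$, for all large $n$.

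**Case (a).** Use the null $H^\circ\setminus H_{B'}$ and the thresholds

$$b(\eta)=nE(\eta)-\sqrt n\,r_0(\eta)-a(\eta).$$

The function $a\ge0$ will not depend on $n$.

Take a locally finite cover of $H^\circ$ by compact sets $\mathcal V_s$, each contained in one $H_B^\circ$. Choose $\delta_s\to0$ so small that the set

$$\mathcal V_s'=\bigcup_{\theta\in\mathcal V_s}\bigcup_j\{\eta\in H_{\{j\}}:|\eta-\eta_j(\theta)|\le\delta_s\}$$

is a compact subset of $H^\circ$. The maps $\theta\mapsto\eta_j(\theta)$ are homeomorphisms between the sets $H_B^\circ$. So each $\eta$ belongs to only finitely many $\mathcal V_s'$.

Let $\theta\in\mathcal V_s$ and $\eta\in H_{\{j\}}^\circ$, and put $\rho=|\eta-\eta_j(\theta)|$. By (16), (5) and the Lipschitz continuity of $A$,

$$D(\theta,\eta)-E(\eta)\ge c\min\{\rho,\rho^2\},\qquad c\le D(\theta,\eta)\le C(1+\rho),\qquad|\theta-\Pi^*_{B'}\eta|\le C\rho.$$

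Points with $\rho>\delta_s$ are therefore far. If $a\ge a_s$ on $\mathcal V_s'$, then points with $\rho\le\delta_s$ are near, with $b_j=nE(\eta_j)-\sqrt n\,r_0(\eta_j)-a_s$.

Once $\sqrt n\ge a_s$, the constant $K$ in these statements depends only on $s$, and not on $a$. Proposition 7 and (17) give

$$\mathbb E_\theta\tau\le n-a_s/E(\eta_j)+C_s.$$

Choose $a_s$ so that this is at most $n$ throughout $\mathcal V_s$. Then set $a(\eta)=\max\{a_s:\eta\in\mathcal V_s'\}$.

**Case (b).** Fix $\varepsilon>0$. Use the compact null $\mathcal K\setminus H_{B'}$ and the thresholds

$$b(\eta)=nE(\eta)-\sqrt n(r(\eta)+2\varepsilon).$$

Fix $\theta_0\in\mathcal K\cap H_{B'}$, and write $\mathcal T(\theta_0)=\{\eta_j^0\}$ with $\eta_j^0\in H_{B_j}$. For $\theta\in H_{B'}$ close to $\theta_0$, let $\eta_j$ be the preimage of $\theta$ in $H_{B_j}$ under $\Pi^*_{B'}$. Put

$$b_j=nD(\theta,\eta_j)-\sqrt n(r(\eta_j^0)+\varepsilon).$$

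By (16) and continuity of $r$, null points in small open neighbourhoods of the $\eta_j^0$ are near. On the compact remainder of the null, $D(\theta_0,\eta)-E(\eta)$ has a positive minimum. These points are therefore far, for $\theta$ close to $\theta_0$ and $n$ large.

The quantity $(N-n)/\sqrt n$ is independent of $n$ and continuous in $\theta$. By (4) it is negative at $\theta_0$. Proposition 7 thus gives $\mathbb E_\theta\tau\le n$ near $\theta_0$ for large $n$.

If $\mathcal T(\theta_0)$ is empty, all null points are far. The same conclusion follows by using any $\eta_1\ne\theta_0$ with $b_1=nD_1-\sqrt n$. Compactness of $\mathcal K$ completes this step.

In both cases, (10) bounds the error at $\eta\in\mathcal K$ by $2|\mathcal S|e^{-b(\eta)}$.

### Meeting the constraint everywhere

Choose increasing compact sets $\mathcal K_n$ whose relative interiors exhaust $H^\circ$, and numbers $\varepsilon_n\to0$. Let both change so slowly that the preceding construction gives $\mathbb E_\theta\tau\le n$ on $\mathcal K_n$ for all large $n$.

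Add a second stopping rule, of the kind used in [1, 4]. Let $\hat Q_t$ be the tuple of empirical laws. Stop at the first $t\ge n-1$ at which $\hat Q_t$ is within $t^{-1/3}$, in maximum norm, of some set $\bar H_{B'}\setminus\mathcal K_n$. Name that $B'$.

Under any law in $\bar H\setminus\mathcal K_n$, Hoeffding's inequality gives

$$\mathbb E\tau\le n-1+2M|\mathcal X|\sum_{t\ge n-1}e^{-2t^{1/3}}\le n\tag{18}$$

for large $n$. For the finitely many remaining $n$, stop at time $n$ with any answer.

It remains to bound the errors caused by the second rule. Fix $\eta\in H_B^\circ$ and $B'\ne B$. By (15), the unique minimizer of $D(\cdot,\eta)$ on $\bar H_{B'}$ is $\Pi^*_{B'}\eta$. If the minimum equals $E(\eta)$, this point lies in $H_{B'}^\circ$ by Section 5, and so is eventually interior to $\mathcal K_n$.

By compactness, for some $c>0$ and all large $n$, we therefore have $D(\cdot,\eta)\ge E(\eta)+2c$ on $\bar H_{B'}\setminus\mathcal K_n$. Uniform continuity and the method of types bound the additional error by

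$$\sum_{t\ge n-1}(t+1)^{M|\mathcal X|}e^{-t(E(\eta)+c)}.$$

This is exponentially smaller than the claimed bounds. ∎

## 7. Proof of Theorem 4

**Achievability.** Stop at the first $t\ge n-1$ at which $\hat Q_t$ is within $t^{-1/3}$ of $\bar H$. The constraint on $\mathbb E\tau$ holds for large $n$, as in (18). For small $n$, answer "no outlier" at once.

At stopping, name a set $B$ if

$$t\Delta_{B'}(\hat Q_t)\ge n\lambda+(M|\mathcal X|+2)\log(t+1)\qquad\text{for all }B'\ne B.$$

If there is no such set, answer "no outlier".

Under a law $P\in\bar H$, naming a wrong set forces $tD(\hat Q_t,P)$ to reach this threshold. By the method of types, this has probability at most $e^{-n\lambda}\sum_{t\ge1}(t+1)^{-2}\le e^{-n\lambda}$.

The answer "no outlier" forces $\hat Q_t$ to be within $o(1)$ of $\bar H$, with $I(\hat Q_t)\le\lambda+o(1)$. Both estimates are uniform in $t\ge n-1$. By continuity and compactness, $D(\hat Q_t,\eta)\ge F_\lambda(\eta)-o(1)$. Summing the type bound over $t$ gives the exponent $F_\lambda(\eta)$.

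**Converse.** Take $\theta\in H_B^\circ$ with $I(\theta)<\lambda$, and let $\eta'$ be a rival of $\theta$. Suppose that $P_\eta(\text{“no outlier”})\le e^{-nf}$ along a subsequence, where $f>D(\theta,\eta)$. Choose $\varepsilon>0$ with $(1+\varepsilon)I(\theta)<\lambda$ and $(1+\varepsilon)D(\theta,\eta)<f$.

By (6) for $\eta'$ and Kolmogorov's inequality, the $P_\theta$-probability of naming $B$ by time $(1+\varepsilon)n$ tends to zero. The same argument with $\eta$ applies to the answer "no outlier". All other answers have total probability at most $e^{-n\lambda}$. Hence $P_\theta(\tau>(1+\varepsilon)n)\to1$ along the subsequence. This contradicts $\mathbb E_\theta\tau\le n$, so the exponent is at most $D(\theta,\eta)$.

Such points $\theta$ are dense in $\{Q\in\bar H:I(Q)\le\lambda\}$. Indeed, each $\Delta_{B'}$ is convex and vanishes at the tuple of uniform laws. Mixing $Q$ slightly with that tuple makes it strictly positive, with $I<\lambda$. A further small perturbation moves it off $H_0$. The exponent is therefore at most $F_\lambda(\eta)$. ∎
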